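# Learning with a Clock and One Spare Memory State

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker with finitely many memory states and a clock must decide which of $N$ composite hypotheses generates his signals. This paper determines which problems he can solve and how much memory he needs. With i.i.d. signals, any problem that can be solved with finite memory, however fast that memory grows, can be solved with $N+1$ memory states, no randomization and finitely many mistakes. This number cannot be reduced in general, and the solvable problems have an exact topological characterization. With countably many signals they include every problem solvable under perfect recall. With real-valued signals they do not. For arbitrary stationary signals on a finite set, $N+1$ memory states match perfect recall in the long-run average, and $N+2$ memory states with randomization match it almost surely.

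**Keywords:** Learning, Finite Memory, Composite Hypotheses, Stationary Processes

**JEL codes:** C12, D83

## 1 Introduction

Cover (1969) shows that four memory states suffice to learn whether the bias of a coin lies above or below a threshold, provided that the updating rule may depend on the date. Koplowitz (1975) lowers the number to $N+1$ for problems of this kind with $N$ hypotheses. Hirschler and Cover (1975) use eight memory states to learn whether the bias is rational, outside a null set of biases. Each of these constructions is tailored to its hypotheses, and together they leave two questions open. Which composite hypotheses can be learned with finite memory? And do more intricate hypotheses require more memory states? This paper answers both questions for i.i.d. signals on an arbitrary measurable space, and extends the answer to stationary signals on a finite set.

I consider a decision maker (DM) who receives one signal per period and guesses which of $N$ sets of distributions contains the true one. He knows the date, but he carries only a memory state from one period to the next. The benchmark is an observer with perfect recall. Table 1 collects the results.

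| Signals | Problems solvable with finite memory | States for finitely many mistakes | States for a vanishing frequency of mistakes |
|---|---|---|---|
| i.i.d., countable set | All that perfect recall solves | $N+1$ | $N+1$ |
| i.i.d., arbitrary space | Exactly those in Definition 2 | $N+1$ | $N+1$ |
| Stationary, finite set | All that perfect recall solves | $N+2$, randomized | $N+1$ |

*Table 1: What a DM with a clock can learn. The entries $N+1$ are optimal.*

The first and main result is that the intricacy of the hypotheses does not matter. Suppose that some procedure with finite, arbitrarily growing memory is right more than half of the time in the long run. Then a deterministic procedure with $N+1$ memory states makes only finitely many mistakes. The DM keeps one memory state for each hypothesis, and one spare. The clock proposes a string of signals, and the spare state checks whether that string occurs. If it does, the DM knows the whole string without having stored it, and he can apply any statistical test to it.

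For instance, three memory states suffice to learn whether two real random variables are independent, with no assumption on their joint distribution. If the action attached to each memory state must stay fixed over time, the optimal number of states is $2N$. In particular, the eight states of Hirschler and Cover can be reduced to four, and no further.

The second result compares finite memory with perfect recall. The two solve the same problems when signals are discrete, or have densities that satisfy a mild integrability condition. Yet no finite memory can learn whether a distribution on $[0,1]$ has an atom, which is easy under perfect recall.

The third result removes independence. It covers all stationary processes on a finite set and requires neither ergodicity nor a mixing rate.

Section 2 reviews earlier work, Section 3 sets up the model, and Section 4 gives examples. Section 5 states the results and Section 6 concludes. All proofs are in the Appendix.

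## 2 Literature

The closest papers are Cover (1969), Koplowitz (1975) and Hirschler and Cover (1975). Changing one's opinion only after a rare string of signals, and controlling these changes by the Borel–Cantelli lemmas, is Cover's method. The count $N+1$ and its necessity are due to Koplowitz. The contribution here is that the same count suffices for every solvable i.i.d. problem, together with the characterization of these problems and the treatment of stationary signals. The model can also be read as a line of agents, each of whom passes a message to the next. Drakopoulos, Ozdaglar and Tsitsiklis (2013) study such lines with two simple hypotheses.

Without a clock, finite memory leaves a positive error when likelihood ratios are bounded (Hellman and Cover, 1970). Berg, Ordentlich and Shayevitz (2024) survey that literature. In the same clockless setting, Leung (2020) improves an automaton by attaching to one memory state an extra state that takes the same action and returns to it. The spare state below is attached in this way, except that the clock moves the point of attachment and a completed check may lead to a different state. Recovering a sample by checking proposed values also appears in the distributed simulation of Acharya, Canonne and Tyagi (2020).

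Testing with finitely many mistakes under perfect recall is studied by Cover (1973), Dembo and Peres (1994), Nobel (2006), Ermakov (2014) and Boeken et al. (2026), among others. Dembo and Peres show that separation by $F_\sigma$ sets in the weak topology is sufficient, and that it is necessary under an integrability condition on densities. Lemma A.1 and the proof of Proposition 2(i) adapt their arguments. These papers do not bound memory.

## 3 Model

Signals $s_1,s_2,\dots$ take values in a measurable space $S$. There are $N\ge2$ hypotheses $H^1,\dots,H^N$, which are nonempty disjoint sets of laws for the sequence of signals. Write $H$ for their union and $\Omega=\{1,\dots,N\}$. When signals are i.i.d., I identify a law with the distribution $p$ of one signal and write $pf=\int f\,dp$.

A *mechanism* consists of:

- finite sets of memory states $\mathcal M_0,\mathcal M_1,\dots$ and an initial state $m_0\in\mathcal M_0$;
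- measurable transition rules $\mathcal T_t:\mathcal M_{t-1}\times S\to\Delta\mathcal M_t$, where $\Delta\mathcal M_t$ is the set of distributions on $\mathcal M_t$;
- decision rules $d_t:\mathcal M_t\to\Omega$.

In period $t$, the DM draws $m_t$ from $\mathcal T_t(m_{t-1},s_t)$, using fresh randomness, and takes action $a_t=d_t(m_t)$. The sizes of the sets $\mathcal M_t$ may grow at any rate.

A mechanism has *$M$ states* if $|\mathcal M_t|\le M$ for all $t$. It is *deterministic* if its transitions involve no randomization. It has a *fixed decision rule* if $\mathcal M_t$ and $d_t$ do not depend on $t$.

An observer with perfect recall uses a *test*, which is a sequence of measurable maps $\varphi_t:S^t\to\Omega$. His action is $a_t=\varphi_t(s_1,\dots,s_t)$.

For a mechanism or a test, and a law $P$, let
$$U_T^\omega(P)=\frac1T\sum_{t=1}^T\Pr\nolimits_P(a_t=\omega).$$

**Definition 1.** A mechanism or a test

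- *learns* if $\Pr_P(a_t=\omega\text{ for all large }t)=1$;
- *learns on average* if $U_T^\omega(P)\to1$;
- *learns weakly* if $\liminf_T U_T^\omega(P)>1/2$.

In each case the condition must hold for every $\omega$ and every $P\in H^\omega$.

Each of these requirements implies the next. None of them asks for uniformity in $P$.

## 4 Illustrative Examples

### Example 1: a threshold

Let signals be tosses of a coin with bias $\theta$, with $H^1=\{\theta<1/2\}$ and $H^2=\{\theta>1/2\}$. In stage $n$, the DM examines $2^n$ blocks of $n$ tosses, and moves from opinion 1 to opinion 2 if a block is all heads. He then examines another $2^n$ blocks, and moves from 2 to 1 if a block is all tails.

The expected numbers of such blocks are $(2\theta)^n$ and $(2-2\theta)^n$. Blocks that point away from the truth therefore occur finitely often, and blocks that point toward it occur infinitely often. This is the idea of Cover (1969).

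### Example 2: interlaced hypotheses

Now let $H^1=\{0.2,0.6\}$ and $H^2=\{0.4,0.8\}$. The ratio of the probabilities of any two strings has the form $\theta^a(1-\theta)^b$. Its derivative changes sign at most once, so the ratio cannot be larger at both points of $H^1$ than at both points of $H^2$. A race between two strings does not separate the hypotheses.

The remedy is to let the clock propose *every* string of length $n$, once each, on consecutive blocks. Whatever the bias, the expected number of correct proposals is exactly one. Moreover, the expected number of correct proposals on which a test $\varphi_n$ errs is exactly the error probability of $\varphi_n$. These two identities drive the main result.

### Example 3: repeated signals

Let $S=[0,1]$. Let $H^1$ contain the distributions that have an atom, and $H^2$ those that do not. With perfect recall, it is enough to guess 1 as soon as some signal is repeated. The clock, however, can propose only countably many questions about a signal, and the atom may lie anywhere. Proposition 2 shows that no mechanism overcomes this obstacle.

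## 5 Results

Signals are i.i.d. until Section 5.4.

### 5.1 What can be learned?

**Definition 2.** The hypotheses are *countably separated* if there are measurable functions $f_1,f_2,\dots:S\to[0,1]$ such that each $H^\omega$ is a countable union of closed subsets of $H$ under the pseudometric
$$D(p,q)=\sum_{j\ge1}2^{-j}\,|pf_j-qf_j|.$$

**Proposition 1.** *For any signal space and any hypotheses, the following are equivalent.*

*(i) Some mechanism learns weakly.*

*(ii) The hypotheses are countably separated.*

*(iii) A deterministic mechanism with $N+1$ states learns.*

*(iv) A deterministic mechanism with $2N$ states and a fixed decision rule learns.*

*(v) A deterministic mechanism with $N+1$ states and a fixed decision rule learns on average.*

The behavior of a mechanism depends on $p$ only through countably many expectations, which gives (ii). In turn, (ii) yields tests that ask finitely many questions about each signal and have summable error probabilities. The DM runs these tests as in Example 2. A single spare state suffices because the clock lends it to one opinion at a time, so the DM never forgets his opinion while he checks a string.

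**Corollary 1.** *Let $S=\mathbb R^k$. If each $H^\omega$ is a countable union of weakly closed subsets of $H$, then a deterministic mechanism with $N+1$ states learns. In particular, three states suffice to learn:*

*(i) whether $p$ belongs to a given weakly closed set, such as the set of distributions with independent coordinates;*

*(ii) whether the mean of a real signal with finite variance is rational, provided that a certain Lebesgue-null set of irrational means is excluded.*

### 5.2 Is perfect recall ever needed?

**Proposition 2.**

*(i) Suppose that $S$ is countable, or that $S=\mathbb R^k$ and each $p\in H$ has a density in $L^r$ for some $r>1$, which may depend on $p$. If some test learns weakly, then a deterministic mechanism with $N+1$ states learns.*

*(ii) In Example 3, a test learns, but no mechanism learns weakly.*

Propositions 1 and 2 give a dichotomy in which both cases occur. A problem that is solvable under perfect recall either needs at most $N+1$ memory states, or cannot be solved by any memory that is finite at each date.

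### 5.3 Are fewer memory states enough?

The counts in Proposition 1 are optimal whenever one can pick a distribution from each hypothesis so that likelihood ratios are bounded. On a finite $S$, it is enough that each hypothesis contains a distribution with full support.

**Proposition 3.** *Suppose there are $p^\omega\in H^\omega$ and $\kappa>0$ such that $p^\omega(A)\ge\kappa\, p^{\omega'}(A)$ for all $\omega,\omega'$ and all measurable $A$.*

*(i) Every mechanism with $N$ states satisfies, in every period $t$,*
$$\sum_{\omega}\Pr\nolimits_{p^\omega}(a_t\ne\omega)\ge\frac{\kappa}{2N}.$$

*(ii) Every mechanism with a fixed decision rule that learns has at least $2N$ memory states.*

Part (i) is a quantitative form of the necessity result of Koplowitz (1975). Because it holds in every period, it also rules out learning on average. Both parts allow randomization.

### 5.4 Does independence matter?

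Now let every law in $H$ be stationary. Consistency in probability no longer implies the existence of an almost surely consistent test (Yao, 2026), so the two criteria are treated separately.

**Proposition 4.** *Let $S$ be finite and let every law in $H$ be stationary.*

*(i) If some test learns on average, then so does a deterministic mechanism with $N+1$ states and a fixed decision rule.*

*(ii) If some test learns, then so does a randomized mechanism with $N+2$ states.*

Two difficulties arise. First, the signals may be aligned with the proposals of the clock. Second, the error probabilities of the test need not be summable, so the DM cannot trust any single block.

For (i), the clock cycles through all possible schedules of proposals. For (ii), the DM puts a new opinion on probation for an interval as long as his whole past, and audits blocks of that interval at random. He adopts the opinion only if no audit contradicts it. One spare state records the probation and the other performs the audits. A single schedule of proposals makes the audits representative for all stationary laws at once.

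## 6 Discussion and Conclusion

For a DM who knows the date and observes i.i.d. signals, the number of hypotheses bounds the memory needed for learning. Their shape determines whether learning is possible at all. Equivalently, a line of agents with $N+1$ possible messages can learn whatever it could learn with any finite message sets.

The saving in memory is paid for in time, since running a test on $n$ signals takes at least exponentially many periods. The results concern asymptotic learning and make no claim about optimal speed. For stationary signals, I do not know whether the second spare state or the randomization in Proposition 4(ii) can be dropped.

## Appendix A: Proofs

I begin with the building block of the constructions and a lemma on tests.

**Checks.** The memory states are $1,\dots,N$ and a spare state $*$. In state $\omega$ the DM always takes action $\omega$, and he starts in state 1. Let $y=(y_1,\dots,y_n)$ be a string of $n\ge2$ measurable subsets of $S$. When $S$ is finite, signals are identified with singletons.

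The *check* $(\omega,y,\omega')$ occupies $n$ consecutive periods, during which the action in state $*$ is $\omega$. Its transitions are as follows.

- In the first period, state $\omega$ moves to $*$ if the signal lies in $y_1$.
- In the $i$-th period, $1<i<n$, state $*$ moves to $\omega$ if the signal does not lie in $y_i$.
- In the last period, state $*$ moves to $\omega'$ if the signal lies in $y_n$, and to $\omega$ otherwise.
- In all other cases the memory state is unchanged.

The check is a *match* if its $n$ signals lie in $y_1\times\dots\times y_n$. This event depends only on the signals. A DM who starts a check in $\Omega$ also ends it in $\Omega$. He ends in $\omega'$ if he started in $\omega$ and the check is a match, and otherwise he ends where he started. In an *idle* period, no memory state changes.

**Lemma A.1.** *If the hypotheses are countably separated, there are finite measurable partitions $\mathcal P_n$ of $S$ and a test $(\varphi_n)$ with the following properties. The value of $\varphi_n$ depends only on the cells of $\mathcal P_n$ that contain $s_1,\dots,s_n$, and*
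$$\sum_n\Pr\nolimits_p(\varphi_n\neq\omega)<\infty\qquad\text{for all }\omega\text{ and all }p\in H^\omega.$$

*Proof.* List the nonempty closed sets of Definition 2 as $C_1,C_2,\dots$, allowing repetitions, with $C_l\subseteq H^{\omega(l)}$. Let $\mathcal P_n$ be the partition generated by the functions $\lfloor nf_j\rfloor/n$, $j\le n$. Let $z_j$ be the average of the $j$-th of these functions over $s_1,\dots,s_n$. Put
$$\widehat D_n(q)=\sum_{j\le n}2^{-j}|z_j-qf_j|,\qquad \delta_n=n^{-1/4}+n^{-1}.$$
Set $\varphi_n=\omega(l)$ for the least $l$ such that $\widehat D_n(q)\le\delta_n$ for some $q\in C_l$. If there is no such $l$, set $\varphi_n=1$. This is a function of the cells, and hence measurable.

Fix $p\in H^\omega$, and let $l^*$ be the least index with $p\in C_{l^*}$. By Hoeffding's inequality, $\widehat D_n(p)\le\delta_n$ with probability at least $1-2ne^{-2\sqrt n}$. On this event, every $q$ with $\widehat D_n(q)\le\delta_n$ satisfies
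$$D(p,q)\le2\delta_n+2^{-n}.$$
The finitely many closed sets $C_l$ with $l<l^*$ are at positive distance from $p$. So for all large $n$, this event implies $\varphi_n=\omega(l^*)=\omega$. The bounds $2ne^{-2\sqrt n}$ are summable. ∎

### A.1 Proof of Proposition 1 and Corollary 1

*Proof of Proposition 1.* Each of (iii), (iv) and (v) implies (i). The remaining implications take three steps.

*Step 1: (i) implies (ii).* Take as $(f_j)$ the countable family of functions
$$s\mapsto\mathcal T_t(m,s)(m'),\qquad t\ge1,\ m\in\mathcal M_{t-1},\ m'\in\mathcal M_t.$$
Under $p$, the memory states form a Markov chain whose transition probabilities are among the numbers $pf_j$. Thus $U_T^\omega(p)$ is a polynomial in finitely many of these numbers and is $D$-continuous. It follows that the sets
$$C_l^\omega=\{p\in H:\ U_T^\omega(p)\ge1/2\text{ for all }T\ge l\}\tag{A.1}$$
are closed in $H$.

Every $p\in H^\omega$ belongs to one of these sets. If instead $p\in H^{\omega'}$ with $\omega'\neq\omega$, then $U_T^\omega(p)\le1-U_T^{\omega'}(p)<1/2$ for large $T$. Hence $H^\omega=\bigcup_lC_l^\omega$.

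*Step 2: (ii) implies (iii).* Take $\mathcal P_n$ and $\varphi_n$ from Lemma A.1. Divide time into stages $n=2,3,\dots$. Stage $n$ consists of rounds $\omega=1,\dots,N$. Round $\omega$ consists of the checks $(\omega,y,\varphi_n(y))$, one for each $y\in(\mathcal P_n)^n$, performed one after another. This defines a deterministic mechanism with $N+1$ states.

Fix $p\in H^{\omega^*}$ and write $\pi(y)=\prod_ip(y_i)$. Call a match *wrong* if $\varphi_n(y)\ne\omega^*$. The expected number of wrong matches in stage $n$ is
$$N\sum_{y:\,\varphi_n(y)\neq\omega^*}\pi(y)=N\Pr\nolimits_p(\varphi_n\ne\omega^*).$$
This is summable in $n$, so almost surely there are finitely many wrong matches.

Different checks use disjoint periods. A round therefore contains no match with probability
$$\prod_y\bigl(1-\pi(y)\bigr)\le\exp\Bigl(-\sum_y\pi(y)\Bigr)=e^{-1}.$$
Call a stage *complete* if each of its rounds contains a match. Stages are complete independently, each with probability at least $(1-e^{-1})^N$. So almost surely infinitely many stages are complete.

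Consider a complete stage that begins after the last wrong match. If the DM enters it in state $\omega\ne\omega^*$, he is still in $\omega$ when round $\omega$ begins, and the first match of that round takes him to $\omega^*$. Once he is in $\omega^*$, every later check leaves him there or returns him there. He enters $*$ only during checks that start from $\omega^*$, in which the action in $*$ is $\omega^*$. Hence he makes no further mistakes.

*Step 3: (ii) implies (iv) and (v).* For (iv), replace $*$ by $N$ states $*_1,\dots,*_N$. Use $*_\omega$ in the checks that start from $\omega$, and give it the fixed action $\omega$. The actions are the same as in Step 2.

For (v), keep a single spare state with the fixed action 1, and insert $n^2$ idle periods before each check of stage $n$. By the argument of Step 2, almost surely the DM is in state $\omega^*$ in all but finitely many idle periods. The idle periods have density one, so dominated convergence gives $U_T^{\omega^*}(p)\to1$. ∎

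*Proof of Corollary 1.* The weak topology on distributions on $\mathbb R^k$ is generated by the expectations of countably many continuous functions with values in $[0,1]$. Taking these as $(f_j)$ proves the first statement. Part (i) follows because every open subset of a metrizable space is a countable union of closed sets.

For (ii), let $G\supset\mathbb Q$ be a Lebesgue-null countable intersection of open sets, and exclude the means in $G\setminus\mathbb Q$. Both $\mathbb Q$ and $\mathbb R\setminus G$ are countable unions of closed sets. For closed $F\subseteq\mathbb R$, the set
$$\Bigl\{p:\ \int s^2\,dp\le l,\ \int s\,dp\in F\Bigr\}$$
is weakly closed. Indeed, the second moment is lower semicontinuous, and the mean is continuous on any set with bounded second moments. Each hypothesis is a countable union of such sets. ∎

### A.2 Proof of Proposition 2

*Proof of (i).* Let $U_T^\omega$ refer to the test, and define $C_l^\omega$ by (A.1). As before, $H^\omega=\bigcup_lC_l^\omega$, and these sets increase with $l$. By Proposition 1, it suffices to verify Definition 2.

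If $S$ is countable, take as $(f_j)$ the indicators of the points of $S$. By Scheffé's lemma, $D$-convergence in $H$ implies convergence in total variation. So $U_T^\omega$ is continuous and $C_l^\omega$ is closed.

If $S=\mathbb R^k$, take as $(f_j)$ the indicators of bounded half-open boxes with rational corners. Let $B_l$ be the set of $p\in H$ whose density has $L^{1+1/l}$ norm at most $l$. By interpolation between $L^1$ and $L^r$, every $p\in H$ lies in $B_l$ for all large $l$. Hence
$$H^\omega=\bigcup_l\,(B_l\cap C_l^\omega).$$

By duality, the $L^{1+1/l}$ norm of the density is the supremum of $ph$ over finite linear combinations $h$ of the $f_j$ with $\|h\|_{l+1}\le1$. Each map $p\mapsto ph$ is continuous, so $B_l$ is closed. It remains to show that $p\mapsto p^n(E)$ is continuous on $B_l$ for every Borel set $E\subseteq S^n$.

Let $p_i\to p$ in $B_l$ and fix $\varepsilon>0$. Choose a box $A$ with $p(A)>1-\varepsilon$. Then $p_i(A)>1-\varepsilon$ for large $i$. Choose $\delta>0$ with $l^n\delta^{1/(l+1)}\le\varepsilon$. Choose a finite union $E'$ of products of boxes whose symmetric difference with $E\cap A^n$ has Lebesgue measure at most $\delta$. Hölder's inequality gives
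$$|q^n(E)-q^n(E')|\le n\varepsilon+l^n\delta^{1/(l+1)}\le(n+1)\varepsilon$$
for $q=p$, and for $q=p_i$ with $i$ large. Moreover $p_i^n(E')\to p^n(E')$, because $q^n(E')$ is a polynomial in finitely many of the $qf_j$. As $\varepsilon$ is arbitrary, $p_i^n(E)\to p^n(E)$. ∎

*Proof of (ii).* If $p$ has an atom, some signal is almost surely repeated. If it has none, almost surely no signal is repeated. So the test in Example 3 learns.

Suppose that a mechanism learns weakly. By Proposition 1, Definition 2 holds for some $(f_j)$. Apply Lusin's theorem to each $f_j$, with an exceptional set of measure at most $2^{-j-1}$. This gives a compact set $K\subseteq[0,1]$ of positive Lebesgue measure such that every $f_j$ restricted to $K$ is continuous. Replace $K$ by the support of Lebesgue measure restricted to $K$. Every nonempty relatively open subset of $K$ then has positive measure.

The set $\Delta K$ of distributions on $K$ is compact and metrizable in the weak topology, and each map $p\mapsto pf_j$ is continuous on it. Here $H$ contains all distributions, so every $D$-closed subset of $H$ meets $\Delta K$ in a weakly closed set. Thus $\Delta K$ is a countable union of weakly closed sets, each contained in $H^1$ or in $H^2$.

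Both hypotheses are dense in $\Delta K$. Finitely supported distributions are dense, and each point mass is a limit of uniform distributions on shrinking neighborhoods in $K$. Hence each of the closed sets has empty interior, which contradicts the Baire category theorem. ∎

### A.3 Proof of Proposition 3

Let $\pi_t^\omega$ be the distribution of $m_t$ under $p^\omega$, and let
$$Q_t^\omega(m,m')=\int\mathcal T_t(m,s)(m')\,p^\omega(ds).$$
By assumption, $Q_t^\omega\ge\kappa Q_t^{\omega'}$ entry by entry. Note also that $\kappa\le1$.

*Proof of (i).* Adding unused states if necessary, assume $|\mathcal M_t|=N$ for all $t$. Define
$$e_t=\min_b\sum_\omega\bigl(1-\pi_t^\omega(b(\omega))\bigr),$$
where $b$ ranges over the bijections $\Omega\to\mathcal M_t$. If $d_t$ is a bijection, the sum in the proposition is at least $e_t$. Otherwise some action is never taken in period $t$, and the sum is at least 1. So it suffices to show $e_t\ge\kappa/(2N)$. Since $e_0=N-1\ge1$, this follows from the claim
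$$e_t<\frac{\kappa}{2N}\quad\Longrightarrow\quad e_{t-1}\le e_t.\tag{A.2}$$

To prove (A.2), let $b$ attain $e_t$. For each $\omega$, choose $m(\omega)\in\mathcal M_{t-1}$ with $\pi_{t-1}^\omega(m(\omega))\ge1/N$. Put
$$\alpha_\omega=1-Q_t^\omega\bigl(m(\omega),b(\omega)\bigr),\qquad\alpha=\max_\omega\alpha_\omega.$$
Then $\alpha\le Ne_t<\kappa/2$. Under each of the $N$ distributions, $m(\omega)$ therefore moves to $b(\omega)$ with probability at least $1-\alpha/\kappa>1/2$. So the states $m(\omega)$ are distinct and exhaust $\mathcal M_{t-1}$.

Let $\varepsilon_\omega=1-\pi_{t-1}^\omega(m(\omega))$ and $\varepsilon=\sum_\omega\varepsilon_\omega$. Since $\omega\mapsto m(\omega)$ is a bijection, $\varepsilon\ge e_{t-1}$. Splitting according to whether $m_{t-1}=m(\omega)$ gives
$$1-\pi_t^\omega(b(\omega))\ge\frac{\alpha_\omega}N+\varepsilon_\omega\Bigl(1-\frac\alpha\kappa\Bigr).$$
Summing over $\omega$,
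$$e_t\ge\frac\alpha N+\varepsilon\Bigl(1-\frac\alpha\kappa\Bigr)=\varepsilon+\alpha\Bigl(\frac1N-\frac\varepsilon\kappa\Bigr).$$
The first expression shows that $\varepsilon\le2e_t<\kappa/N$. The second then shows that $e_t\ge\varepsilon\ge e_{t-1}$. ∎

*Proof of (ii).* Suppose that a mechanism with a fixed decision rule and fewer than $2N$ memory states learns. Every action is taken in some state, so some action $\omega$ is taken in exactly one state $m$. For some $t_0$, the DM stays in $m$ from period $t_0$ onward with positive probability under $p^\omega$. This is equivalent to the three conditions
$$\pi_{t_0}^\omega(m)>0,\qquad Q_t^\omega(m,m)>0\ \text{ for all }t>t_0,\qquad\sum_{t>t_0}\bigl(1-Q_t^\omega(m,m)\bigr)<\infty.$$
The entries of $Q_t^\omega$ and $Q_t^{\omega'}$ differ by at most a factor $1/\kappa$, so all three conditions also hold for $\omega'\neq\omega$. Under $p^{\omega'}$, the DM thus takes the wrong action forever with positive probability, a contradiction. ∎

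### A.4 Proof of Proposition 4

*Proof of (i).* Let $(\varphi_n)$ learn on average. For $n\ge2$, a *run of order $n$* consists of $n$ cycles. Each cycle has rounds $\omega=1,\dots,N$, and each round has $|S|^n$ checks of length $n$. A *schedule* assigns to every check of the run a pair $(y,j)\in S^n\times\{1,\dots,n\}$. In round $\omega$, the corresponding check is $(\omega,y,\varphi_j(y_1,\dots,y_j))$.

Fix $P\in H^{\omega^*}$, and let $\varepsilon_n=1-U_n^{\omega^*}(P)$ be the average error of the test, so that $\varepsilon_n\to0$. Call a match wrong if $\varphi_j(y_1,\dots,y_j)\ne\omega^*$.

Suppose for the moment that the schedule is drawn uniformly, independently of the signals. Given the signals, the checks are matches independently, each with probability $|S|^{-n}$. So the cycles contain a match in every round independently, each with probability at least $\rho=(1-e^{-1})^N$. By stationarity, a given check is a wrong match with probability $|S|^{-n}\varepsilon_n$.

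For $1\le c\le n$, call the run *bad* if its last $c$ cycles contain a wrong match, or if none of them contains a match in every round. For the best choice of $c$, the run is bad with probability at most
$$\eta_n=\min_{1\le c\le n}\bigl\{cN\varepsilon_n+(1-\rho)^c\bigr\},$$
and $\eta_n\to0$. As in Step 2 of Section A.1, a run that is not bad ends in $\omega^*$ from every starting state in $\Omega$. For a fixed schedule, stationarity implies that the probability of a bad run does not depend on the starting date.

Now define a deterministic mechanism, with the fixed action 1 in state $*$. A *stage of order $n$* performs one run of order $n$ for each possible schedule. Each run is followed by an idle interval $n$ times as long as the run. Averaging over schedules, the expected fraction of mistakes in the stage is at most
$$\frac1{n+1}+\eta_n.\tag{A.3}$$

Let $L_n$ be the length of a stage of order $n$. For $n=2,3,\dots$ in turn, perform $nL_{n+1}$ stages of order $n$. If date $T$ falls in a stage of order $n+1$, then $T\ge nL_{n+1}$, so the unfinished stage covers at most a fraction $1/n$ of the first $T$ periods. The finished stages obey (A.3), which tends to zero with their order. Hence the mechanism learns on average. ∎

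Part (ii) needs a schedule that is representative for all stationary laws. The next lemma obtains one by a random choice, in the spirit of Bourgain (1988).

**Lemma A.2.** *Let $\mathcal K$ be a set of $K$ labels and let $B\ge1$. There are labels $k_1,\dots,k_B\in\mathcal K$ with the following property. Whenever $(I_{i,k})_{i\ge1}$ is a stationary $\{0,1\}$-valued sequence for each $k\in\mathcal K$,*
$$\mathbb E\sum_{k\in\mathcal K}\Bigl|\sum_{i=1}^B\Bigl(\mathbf 1\{k_i=k\}-\frac1K\Bigr)I_{i,k}\Bigr|\le2KB^{3/4}.$$

*Proof.* Put $c_{i,k}=\mathbf 1\{k_i=k\}-1/K$ for $1\le i\le B$, and $c_{i,k}=0$ otherwise. Let
$$R_k=\sum_{|h|<B}\Bigl|\sum_ic_{i,k}\,c_{i+h,k}\Bigr|.$$
By stationarity, $\mathbb E[I_{i,k}I_{i+h,k}]$ does not depend on $i$, and it lies in $[0,1]$. Expanding the square gives
$$\mathbb E\Bigl(\sum_ic_{i,k}I_{i,k}\Bigr)^2\le R_k.$$
By the Cauchy–Schwarz inequality, it suffices to find labels with $\sum_k\sqrt{R_k}\le2KB^{3/4}$. This condition does not involve the sequences $(I_{i,k})$.

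Draw the labels independently and uniformly. For fixed $k$, the variables $c_{i,k}$ are independent, have mean zero, and are bounded by 1 in absolute value. For $h>0$, the products $c_{i,k}c_{i+h,k}$ are pairwise orthogonal, because the smallest index in a product of two of them appears only once. Each term of $R_k$ with $h\ne0$ thus has expectation at most $\sqrt B$, and the term with $h=0$ is at most $B$.

Hence $R_k$ has expectation at most $3B^{3/2}$, and $\sum_k\sqrt{R_k}$ has expectation at most $\sqrt3\,KB^{3/4}$. Some choice of labels does at least as well. ∎

*Proof of (ii).* Let $(\varphi_n)$ be a test that learns.

*Step 1: the schedule.* Epoch $r$ consists of the periods $2^r+1,\dots,2^{r+1}$. Suppressing the dependence of $n$ and $B$ on $r$, put
$$n=\lceil\sqrt r\,\rceil,\qquad B=\Bigl\lfloor\frac{2^r}{2n+1}\Bigr\rfloor,\qquad\theta_r=\frac{2|S|^n\ln r}{B}.$$
Then $\theta_r\to0$. Choose $r_0$ such that $n\ge2$, $nB\ge2^{r-2}$ and $\theta_r<1$ for all $r\ge r_0$. The DM is idle before epoch $r_0$.

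Divide epoch $r$ into $B$ consecutive slots of length $2n+1$ and a remainder. For $j\in\{1,\dots,n\}$, let $Y_{i,j}\in S^n$ be the string of signals in positions $j+1,\dots,j+n$ of slot $i$. These strings start at distinct dates, and none of them uses the first or last period of the epoch.

Apply Lemma A.2 with $\mathcal K=\{1,\dots,n\}\times S^n$ to obtain a label $k_i=(j_i,y^i)$ for each slot. Finally, let $(\omega_r,\omega_r')$ run periodically through all ordered pairs of distinct elements of $\Omega$.

*Step 2: the mechanism.* The memory states are $1,\dots,N$, a probation state $\circ$ and an audit state $*$. During epoch $r$, the action in both $\circ$ and $*$ is $\omega_r$.

- In the first period of the epoch, state $\omega_r$ moves to $\circ$.
- Each slot $i$ with $\varphi_n(y^i)\ne\omega_r'$ is *audited* with probability $\theta_r$, independently of everything else. In an audited slot, a DM in state $\circ$ uses $*$ to check whether $Y_{i,j_i}=y^i$. He stays in or returns to $\circ$ at the first discrepancy, and moves to $\omega_r$ if there is none.
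- In the last period of the epoch, state $\circ$ moves to $\omega_r'$.

There are no other transitions. The audit coin matters only in the first period of the string, so it need not be remembered.

Say that epoch $r$ *passes* if no audited slot has $Y_{i,j_i}=y^i$. Regard the coins as tossed whatever the memory state, so that this event depends only on signals and coins. The DM ends epoch $r$ in $\omega_r'$ if he started it in $\omega_r$ and it passes. Otherwise he ends it where he started.

Given the signals, the epochs pass independently. Epoch $r$ passes with probability $(1-\theta_r)^{V_r}$, where
$$V_r=\#\{i\le B:\ Y_{i,j_i}=y^i,\ \varphi_n(y^i)\ne\omega_r'\}.$$

*Step 3: the schedule is representative.* Fix $P\in H^{\omega^*}$ and define
$$F_r(\omega)=\frac1{nB}\,\#\{(i,j):\varphi_n(Y_{i,j})\ne\omega\}.$$
For $k=(j,y)$, the sequence $I_{i,k}=\mathbf 1\{Y_{i,j}=y\}$ is stationary in $i$. Let $\mathcal K'$ be the set of labels $(j,y)$ with $\varphi_n(y)\neq\omega_r'$. Since $K=n|S|^n$,
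$$V_r=\sum_{k\in\mathcal K'}\sum_{i=1}^B\mathbf 1\{k_i=k\}I_{i,k},\qquad\frac{B}{|S|^n}F_r(\omega_r')=\sum_{k\in\mathcal K'}\sum_{i=1}^B\frac1K\,I_{i,k}.$$
Lemma A.2 therefore gives
$$\mathbb E\Bigl|\frac{|S|^n}BV_r-F_r(\omega_r')\Bigr|\le2n|S|^{2n}B^{-1/4}.$$
The right-hand side is $2^{-r/4+O(\sqrt r)}$, which is summable. Hence, almost surely,
$$\frac{|S|^n}BV_r-F_r(\omega_r')\to0.\tag{A.4}$$

*Step 4: most strings point to the truth.* This step is the argument of Maker (1940). Let $E_l$ be the event that $\varphi_t(s_1,\dots,s_t)\ne\omega^*$ for some $t\ge l$. Since the test learns, $P(E_l)\to0$. Once $n\ge l$, the bound $nB\ge2^{r-2}$ gives
$$F_r(\omega^*)\le\frac{8}{2^{r+1}}\sum_{t=1}^{2^{r+1}}\mathbf 1\{(s_t,s_{t+1},\dots)\in E_l\}.$$
By Birkhoff's ergodic theorem, the right-hand side converges almost surely to a random variable with mean $8P(E_l)$. Thus $\mathbb E[\limsup_rF_r(\omega^*)]\le8P(E_l)$ for every $l$, and $F_r(\omega^*)\to0$ almost surely. For $\omega\ne\omega^*$ we have $F_r(\omega)\ge1-F_r(\omega^*)$, so $F_r(\omega)\to1$ almost surely.

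*Step 5: conclusion.* Fix a sequence of signals for which (A.4) and the limits of Step 4 hold. Since $\theta_r\to0$,
$$(1-\theta_r)^{V_r}=r^{-(2+o(1))|S|^nV_r/B}=\begin{cases}r^{-o(1)}&\text{if }\omega_r'=\omega^*,\\ r^{-2+o(1)}&\text{if }\omega_r'\ne\omega^*.\end{cases}$$
Apply the Borel–Cantelli lemmas to the audit coins. Almost surely, only finitely many epochs with $\omega_r'\ne\omega^*$ pass. For each $\omega\ne\omega^*$, the epochs with $(\omega_r,\omega_r')=(\omega,\omega^*)$ form an arithmetic progression, along which the probabilities of passing have an infinite sum. Almost surely, infinitely many of these epochs pass.

Hence the DM eventually begins and ends every epoch in state $\omega^*$. In such an epoch he enters $\circ$ or $*$ only if $\omega_r=\omega^*$, in which case both states carry the action $\omega^*$. He therefore makes only finitely many mistakes. ∎
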